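# Anticipation times in coupled complex Ginzburg-Landau systems: exact limits and divergence at the Benjamin-Feir line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that a complex Ginzburg-Landau field with delayed self-feedback can anticipate an identical master by up to about two time units. We prove that the same coupling allows arbitrarily long anticipation in phase turbulence. At a distance $\delta$ from the Benjamin-Feir line, on a ring of fixed length in Kuramoto-Sivashinsky units, the largest anticipation time lies between two constant multiples of $\delta^{-2}$. The lower bound follows from a nonlinear stability criterion that holds in every dimension and is uniform in the system size. The upper bound holds for every complex coupling constant. It comes from the uniform oscillation, whose largest anticipation time we find exactly. We also give explicit conditions for global anticipation in all dynamical regimes, in one and two dimensions.

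## I. Introduction

A chaotic system can drive a copy of itself so that the copy runs ahead of it. Voss [1] obtained this *anticipated synchronization* with the scheme

$$\dot{\mathbf x}=\mathbf F(\mathbf x),\qquad \dot{\mathbf y}=\mathbf F(\mathbf y)+\kappa\,(\mathbf x-\mathbf y_\tau),$$

where $\mathbf y_\tau(t)=\mathbf y(t-\tau)$. The relation $\mathbf y(t)=\mathbf x(t+\tau)$ is a solution for every $\tau$, so only stability limits how far the slave can predict.

Several modifications of the scheme have been studied. Chains of slaves give longer predictions [2], and sufficiently long chains of observers compensate any delay in a class of semilinear heat equations [3]. Distributed delays give approximate anticipation [4]. For a single slave, Pyragas and Pyragienė [5] used couplings that compensate the phase lag of the feedback, supported by the analysis of a linear spiral and by simulations. The same tuning of a coupling phase controls synchrony in Stuart-Landau networks [6].

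Ciszak, Mayol, Mirasso and Toral [7] applied the scheme to the complex Ginzburg-Landau (CGL) equation. They found numerically anticipation times of about $0.6$ in defect turbulence, $1.6$ in bichaos and $1.9$ in phase turbulence, close to the measured autocorrelation times. They also found that a complex coupling helps. Their stability analysis is approximate: it replaces the master by a plane wave and discards the term responsible for the Benjamin-Feir instability. We know of no rigorous bounds for this system.

Here we keep the coupling of [7] and treat the full nonlinear equations. Our main result is that the largest anticipation time in phase turbulence diverges as the inverse square of the distance to the Benjamin-Feir line. We first fix the model and the notion of stability, then state the results, and finally prove them.

## II. Model

With the linear growth parameter set to one, the master and slave obey

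$$\dot A=A+\alpha_1\nabla^2A-\alpha_2|A|^2A,\tag{1}$$

$$\dot B=B+\alpha_1\nabla^2B-\alpha_2|B|^2B+\kappa\,(A-B_\tau),\tag{2}$$

where $\alpha_j=1+ic_j$ and $\kappa=Ke^{i\theta}$. Space is a $d$-dimensional torus of side $L$, or $\mathbb R^d$. Fields and their gradients are bounded and uniformly continuous, and $\|\cdot\|$ is the supremum norm. The master is given for $t\ge0$, and the slave starts from a history on $[-\tau,0]$. The error is $\Delta(t)=B(t)-A(t+\tau)$.

We call anticipation *stable* on a family $\mathcal M$ of masters if all sufficiently small initial errors satisfy

$$\|\Delta(t)\|_{C^1}\le Ce^{-ct}\sup_{-\tau\le t'\le0}\|\Delta(t')\|_{C^1}.$$

The smallness threshold and the positive constants $C,c$ must be common to the whole family. We write $\tau_{max}(\mathcal M)$ for the supremum of the delays for which some $\kappa\in\mathbb C$ achieves this.

The distance to the Benjamin-Feir line is

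$$\delta=-(1+c_1c_2),$$

and we assume $\delta>0$ except in Theorem 4. A master without defects can be written $A=e^{-ic_2t+u}$. With $r=\operatorname{Re}u$ and $g(r)=e^{2r}-1-2r$,

$$\dot u=\mathcal Lu+\alpha_1\nabla u\cdot\nabla u-\alpha_2g(r),\qquad \mathcal Lu=\alpha_1\nabla^2u-2\alpha_2\operatorname{Re}u.\tag{3}$$

The uniform oscillation is $u=0$. On a Fourier mode with $|q|^2=s$, the operator $\mathcal L$ acts on $(\operatorname{Re}u,\operatorname{Im}u)$ as

$$M(s)=\begin{pmatrix}-2-s&c_1s\\-2c_2-c_1s&-s\end{pmatrix}.$$

Its characteristic polynomial and eigenvalues are

$$P(z,s)=(1+c_1^2)s^2+2(z-\delta)s+z(z+2),\tag{4}$$

$$\lambda_\pm(s)=-1-s\pm\sqrt{1+c_2^2-(c_1s+c_2)^2}.$$

Maximizing over $s\ge0$ gives the Benjamin-Feir growth rate

$$\sigma=\frac{\delta^2}{|c_1|\left(\sqrt{(c_1-c_2)^2+\delta^2}+|c_1-c_2|\right)}.\tag{5}$$

Let $\sigma_L\le\sigma$ be the maximum of $\operatorname{Re}\lambda_+$ over the modes of the torus. The coupling phase will enter through

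$$\psi=\theta+c_2\tau\pmod{2\pi}.$$

## III. Results

We begin with a restriction that no choice of coupling can avoid.

**Theorem 1.** *On a torus, suppose that anticipation is stable for the uniform oscillation. Then every mode satisfies*

$$(1-\tau\lambda_+)(1-\tau\lambda_-)>|1-\tau Ke^{i\psi}|^2.\tag{6}$$

*In particular,*

$$\tau\sigma_L<1,\qquad \tau<\frac{2(1+K)}{K^2}.\tag{7}$$

*If $0<\sigma_L<1$, every $\tau<1/\sigma_L$ is achieved with $\psi=0$ and $\sigma_L<K<\min(1,1/\tau)$. For this master, therefore, $\tau_{max}=1/\sigma_L$ exactly.*

The first bound in (7) extends Hayes' condition for a real scalar delay equation [8] to two coupled components and a complex gain. The second shows that long anticipation requires weak coupling.

For example, take $(c_1,c_2)=(1.5,-0.8)$ and $L=128$, as in the phase turbulence runs of [7]. The formulas give $1/\sigma_L\approx173$ for the uniform oscillation. At the gain $K=0.6$ used there, (7) allows only $\tau<8.9$, whatever the phase.

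The next result covers irregular masters. It asks only for a bound on their modulation. Write $B(t)=A(t+\tau)e^{w(t)}$ and define

$$\|w\|_K=\|w\|+K^{-3/4}\big(\|\nabla w\|+\|\operatorname{Re}w\|\big).$$

**Theorem 2.** *Fix $d\ge1$, $\Gamma>0$ and $\xi\in(0,1)$, and put $\gamma=(1-\xi)/4$. There are $\eta,C>0$ with the following property on $\mathbb R^d$ and on every torus. Let $|c_1|,|c_2|\le\Gamma$, and let the master satisfy $|\nabla u|+|r|\le\mu$ everywhere for $t\ge0$. Assume*

$$\max\left\{\sigma/\xi,\ (\mu/\eta)^{4/3}\right\}\le K\le\eta,\qquad K\tau\le\xi,\qquad|\psi|\le\eta.\tag{8}$$

*If $Z_0=\sup_{[-\tau,0]}\|w\|_K\le\eta$, then the slave exists for all time and*

$$\|w(t)\|_K\le CZ_0\,e^{-\gamma Kt/2}.$$

For small $\sigma$ and $\mu$, these masters can thus be anticipated by

$$\tau=\min\left\{\xi^2/\sigma,\ \xi(\eta/\mu)^{4/3}\right\}.$$

Since $\sigma_L\to\sigma$ as $L\to\infty$, Theorem 1 shows that the first entry is optimal up to the factor $\xi^2$.

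In one dimension the hypothesis on the master can be proved. Phase turbulence near the line has length scale $\delta^{-1/2}$, phase fluctuations of order $\delta$ and amplitude fluctuations of order $\delta^2$ [9,10]. Accordingly, fix $c_1\neq0$ and $\ell>0$, and set

$$c_2=-\frac{1+\delta}{c_1},\qquad L=\frac{\ell}{\sqrt\delta},\qquad\nu=\frac{1+c_1^2}{2}.$$

Let $\|f\|_W$ be the sum of the moduli of the Fourier coefficients of $f$. Let $\mathcal M_R$ be the family of masters with periodic $u$ and initial data

$$\|u_{xx}(0)\|_W+\|r(0)\|_W\le R\,\delta^2.$$

The radius $R$ is arbitrary. For large $R$, the limiting phase gradients fill a ball containing the entire Kuramoto-Sivashinsky (KS) attractor.

**Theorem 3 (main result).** *Fix $c_1\ne0$, $R>0$ and $\ell>2\pi\sqrt\nu$. There is $c>0$ such that, for all sufficiently small $\delta>0$,*

$$\frac{c}{\delta^{2}}\le\tau_{max}(\mathcal M_R)\le\frac1{\sigma_L}=\frac{1+o(1)}{\delta^2\,\max_{k\in(2\pi/\ell)\mathbb Z}(k^2-\nu k^4)}.\tag{9}$$

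*Every $\tau\le c\delta^{-2}$ is achieved by*

$$K=\frac{\delta^2}{2c},\qquad\theta=-c_2\tau.$$

*With this coupling, the slave also synchronizes if its history is a different solution in $\mathcal M_R$, advanced by $\tau$. It suffices that the two initial mean phases differ by less than a positive constant independent of $\delta$.*

The condition on $\ell$ says that the ring admits an unstable mode. Removing the uniform oscillation from $\mathcal M_R$ does not change $\tau_{max}$, because it is a limit of other members and the stability estimate passes to that limit.

The choice $\theta=-c_2\tau$ is the phase compensation of [5,6]. Some such tuning is necessary. We show below that stability requires

$$\cos\psi+c_2\sin\psi>-K/2.\tag{10}$$

By (7), $K\to0$ as $\tau\to\infty$. A fixed $\theta$ therefore fails on asymptotically at least half of each period $2\pi/|c_2|$ in $\tau$. A real coupling still works when $c_2\tau\in2\pi\mathbb Z$ and $\tau\le c\delta^{-2}$. Thus the complex phase closes the gaps between windows of anticipation, without changing the order of $\tau_{max}$.

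Our last result applies to all regimes, including defect turbulence.

**Theorem 4.** *Let $c_1,c_2$ be arbitrary, and let $A,B$ be smooth global solutions on a torus with $|A|\le R$ for large $t$. If $\kappa=K$ is real and*

$$K\ge2+16|\alpha_2|^2R^2,\qquad 8K\tau\max(|\alpha_1|,|\alpha_2|)\le1,$$

*then $\|\Delta(t)\|_{L^2}=O(e^{-Kt/32})$, whatever the slave history. On the other hand, if $\tau\ge1$, no complex $\kappa$ gives stable anticipation for the master $A\equiv0$.*

For $d=1,2$, solutions of (1) are global and eventually obey a bound $R$ depending only on $c_1,c_2,L$ [11]. Theorem 4 then provides one coupling that works for every master.

## IV. Stability analysis

Substituting $B(t)=A(t+\tau)e^{w(t)}$ into (2) gives the exact equation

$$\dot w=\mathcal Lw-Kw_\tau+f_1+f_2.\tag{11}$$

With $\hat u(t)=u(t+\tau)$, $\hat r=\operatorname{Re}\hat u$ and $m=e^{i\psi+u-\hat u}$,

$$f_1=\alpha_1(2\nabla\hat u+\nabla w)\cdot\nabla w-\alpha_2\left[e^{2\hat r}\big(e^{2\operatorname{Re}w}-1\big)-2\operatorname{Re}w\right],$$

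$$f_2=K\left[w_\tau-me^{-w}\big(e^{w_\tau}-1\big)\right].$$

Throughout, $C$ and $c$ are positive constants that may change from line to line, and

$$h(\lambda)=\lambda+Ke^{-\lambda\tau}.$$

### A. Uniform oscillation: proof of Theorem 1

For $u=0$, the linearization of (11) is $\dot w=\mathcal Lw-Ke^{i\psi}w_\tau$. Let $\mathcal K$ be the real matrix of multiplication by $Ke^{i\psi}$. The characteristic function of a mode is

$$D(\lambda)=\det\big(\lambda-M+e^{-\lambda\tau}\mathcal K\big)=P(\lambda,s)+e^{-\lambda\tau}(2K\lambda\cos\psi+b)+K^2e^{-2\lambda\tau},$$

with $b$ real. Differentiating the stability estimate with respect to the history shows that the linearization decays exponentially. Hence $D$ has no zero in $\operatorname{Re}\lambda\ge0$.

Since $D\to+\infty$ along the positive real axis, $D(0)>0$. At $s=0$ we have $D(0)=K^2+2K(\cos\psi+c_2\sin\psi)$, which proves (10).

We now use an argument of Hermite-Biehler type [12]. Put $F(\lambda)=e^{\lambda\tau}D(\lambda)$ and consider

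$$\frac{F(-\lambda)}{F(\lambda)}=\frac{e^{-2\lambda\tau}P(-\lambda,s)+e^{-\lambda\tau}(b-2K\lambda\cos\psi)+K^2}{D(\lambda)}.$$

This quotient is analytic in $\operatorname{Re}\lambda\ge0$. Its modulus is one on the imaginary axis and at most $1+O(|\lambda|^{-1})$ at infinity. By the maximum principle, its modulus is at most one throughout.

The quotient equals one at the origin and tends to zero along the positive real axis. Hopf's boundary lemma, applied to its real part, gives $F'(0)/F(0)>0$. Therefore

$$0<\tau F'(0)=\tau^2\lambda_+\lambda_--\tau(\lambda_++\lambda_-)+2\tau K\cos\psi-\tau^2K^2,$$

which is (6).

For an unstable mode, $\lambda_-<0<\lambda_+$, so (6) forces $\tau\lambda_+<1$. For $s=0$ it gives $(K\tau-1)^2<1+2\tau$. These are the bounds (7).

Conversely, let $\psi=0$ and $\sigma_L<K<\min(1,1/\tau)$. Then $D=(h-\lambda_+)(h-\lambda_-)$. Take $\operatorname{Re}\lambda\ge0$.

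- Nonreal eigenvalues have real part $-1-s$, whereas $\operatorname{Re}h\ge-K>-1$.
- If $h(\lambda)$ is real, then $|\operatorname{Im}\lambda|\le K\tau|\operatorname{Im}\lambda|$. So $\lambda$ is real and $h(\lambda)\ge h(0)=K>\sigma_L$.

Thus no mode has a root in the closed right half-plane. For parabolic delay equations on a torus, this implies local exponential stability [13]. ∎

### B. Linear estimate uniform in the system size

Let $G(t)$ be the fundamental solution of $\dot w=\mathcal Lw-Kw_\tau$, with $G(0)=I$ and $G(t)=0$ for $t<0$. We work on $\mathbb R^d$, which includes periodic fields. In this subsection and the next, constants depend only on $d,\Gamma,\xi$.

**Lemma 1.** *If $\sigma/\xi\le K\le1/5$ and $0\le K\tau\le\xi$, then*

$$\|G(t)\|\le Ce^{-\gamma Kt},\qquad\|\nabla G(t)\|\le C\big(t^{-1/2}+t^{-1/4}\big)e^{-\gamma Kt}.\tag{12}$$

The exponent $1/4$ reflects the fourth-order phase dynamics. It produces the power $4/3$ in (8).

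*Proof. Step 1: the delay term.* Let $\lambda=x+iy$ with $x\ge-2\gamma K$, and put $z=h(\lambda)$. In this half-plane,

$$|h'-1|\le\xi e^{2\gamma}=1-p,\qquad p>0.$$

Consequently $|\operatorname{Im}z|\ge p|y|$, $|z-h(x)|\le2|y|$ and $h(x)\ge(1-2\gamma)K$. For every real $a$,

$$(1-2\gamma)K-a\le h(x)-a\le(1+2/p)\,|z-a|.$$

Since $1-2\gamma>\xi$, this gives

$$|z-a|\ge c(K+|a|)\qquad\text{for }a\le\xi K.\tag{13}$$

Also $|z-\lambda|\le2K$. Hence $\operatorname{Re}z\ge-1/2$ and, by (13) with $a=0$,

$$|z|\ge c(K+|\lambda|).\tag{14}$$

*Step 2: the symbol.* If $\lambda_+$ is real, then $\lambda_+\le\sigma\le\xi K$. By (13) and the triangle inequality, $|z-\lambda_+|\ge c(|z|+|\lambda_+|)$.

The eigenvalue $\lambda_-$ has real part at most $-1-s$ and modulus at most $C(1+s)$. Hence $|z-\lambda_-|\ge c(1+|z|+|\lambda_-|)$. The same holds for $\lambda_+$ when it is not real.

Writing $\zeta^2=|z|(1+|z|)$, we obtain $|P(z,s)|\ge c(\zeta^2+|\lambda_+\lambda_-|)$. Now

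$$\lambda_+\lambda_-=(1+c_1^2)s^2-2\delta s\ge\tfrac12s^2-2\delta^2,$$

and $\delta^2\le C\sigma\le CK\le C\zeta^2$ by (5) and (14). Therefore

$$|P(z,s)|\ge c(\zeta+s)^2\qquad(s\ge0).\tag{15}$$

*Step 3: the resolvent.* Factor $P=(1+c_1^2)(s-s_1)(s-s_2)$. The coefficients in (4) give $|s_j|\le C\zeta$. Then (15) gives $|s-s_j|\ge c(\zeta+s)$ for all $s\ge0$. So each $s_j$ has modulus comparable to $\zeta$ and lies outside a fixed sector around the positive axis.

The standard supremum-norm bounds [14] for $J_j=(-\nabla^2-s_j)^{-1}$ are then

$$\|J_j\|\le C\zeta^{-1},\qquad\|\nabla J_j\|\le C\zeta^{-1/2},\qquad\|\nabla^2J_j\|\le C.$$

On the complexified space of pairs $(\operatorname{Re}w,\operatorname{Im}w)$,

$$\mathcal R(z):=(z-\mathcal L)^{-1}=(1+c_1^2)^{-1}\operatorname{adj}\big(z-M(-\nabla^2)\big)J_1J_2.$$

Each entry of the adjugate is a scalar of size $O(1+|z|)$ plus a bounded multiple of $\nabla^2$. Since $\zeta\ge|z|$,

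$$\|\mathcal R(z)\|\le\frac C{|z|},\qquad\|\nabla\mathcal R(z)\|\le\frac{C\zeta^{1/2}}{|z|}\le C\big(|z|^{-3/4}+|z|^{-1/2}\big).\tag{16}$$

*Step 4: inversion.* The case $\tau=0$ gives (16) at $z=\lambda+K$ for $\operatorname{Re}\lambda\ge-2\gamma K$. A Neumann series extends these bounds to a sector with vertex $\lambda=-2\gamma K$ and half-angle $\pi/2+c$. The contour formula for analytic semigroups then gives (12) for $G_0(t)=e^{t(\mathcal L-K)}$, with $2\gamma$ in place of $\gamma$.

The Laplace transform of $G-G_0$ is

$$K(1-e^{-\lambda\tau})\,\mathcal R(h(\lambda))\,\mathcal R(\lambda+K).$$

It is analytic for $\operatorname{Re}\lambda\ge-2\gamma K$. By (14) and (16), its norm is at most $CK(K+|\lambda|)^{-2}$, and that of its gradient is at most

$$CK\left[(K+|\lambda|)^{-7/4}+(K+|\lambda|)^{-3/2}\right].$$

Inverting along $\operatorname{Re}\lambda=-2\gamma K$ yields

$$\|G-G_0\|\le Ce^{-2\gamma Kt},\qquad\|\nabla(G-G_0)\|\le CK^{1/4}e^{-2\gamma Kt}\le Ct^{-1/4}e^{-\gamma Kt}.\qquad∎$$

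### C. Nonlinear stability: proof of Theorem 2

Take $\eta\le1/5$. The constants below do not depend on $\eta$.

We first show that the master changes little during one delay. The combination $\chi=\operatorname{Im}u-c_2r$ eliminates the terms proportional to $\alpha_2$ in (3). Thus

$$\dot\chi=\nabla\cdot j+n,\qquad|j|\le C\mu,\quad|n|\le C\mu^2.$$

Mollifying $\chi$ in space on the scale $\sqrt\tau$ changes it by at most $C\mu\sqrt\tau$. The mollified field has time derivative at most $C(\mu/\sqrt\tau+\mu^2)$. Hence

$$|u(t+t')-u(t)|\le C\big(\mu+\mu\sqrt\tau+\mu^2\tau\big)\qquad(0\le t'\le\tau).\tag{17}$$

By (8), $\mu\le\eta K^{3/4}$ and $\tau\le1/K$. So $|m-1|\le C\eta$ and $|\nabla m|\le C\eta K^{3/4}$.

Let $\omega(t)=e^{-\gamma Kt/2}$ and

$$Z=Z(T)=\sup_{-\tau\le t\le T}\|w(t)\|_K/\omega(t).$$

As long as $Z\le1$, put $Y=(\eta+Z)Z$. We claim that

$$\|f_1\|\le CK^{3/2}Y\omega,\qquad\|f_2\|\le CKY\omega,\qquad\|\nabla f_2\|\le CK^{7/4}Y\omega.\tag{18}$$

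The first bound holds because $f_1$ is bounded by products of one factor $|\nabla w|$ or $|\operatorname{Re}w|$ with a second such factor or with $\mu$. The others follow from

$$f_2/K=(w_\tau-e^{w_\tau}+1)+(1-me^{-w})(e^{w_\tau}-1),$$

$$\nabla f_2/K=(1-me^{w_\tau-w})\nabla w_\tau-(\nabla m-m\nabla w)e^{-w}(e^{w_\tau}-1).$$

Variation of constants gives

$$w(t)=G(t)w(0)+\int_0^tG(t-t')\left[f_1+f_2-Kw_\tau\mathbf 1_{t'<\tau}\right](t')\,dt'.$$

By Lemma 1,

$$\int_0^\infty\frac{\|G\|}{\omega}\,dt\le\frac CK,\qquad\int_0^\infty\frac{\|\nabla G\|}{\omega}\,dt\le CK^{-3/4}.$$

To estimate $\nabla w$, put the derivative on $G$ in the $f_1$ term. In the remaining terms, put it on the history or on $f_2$. Then (18) gives

$$\|w\|\le C(Z_0+Y)\,\omega,\qquad\|\nabla w\|\le CK^{3/4}(Z_0+Y)\,\omega.\tag{19}$$

The real part of (11) is

$$(\partial_t-\nabla^2+2)\operatorname{Re}w=-c_1\nabla\cdot\nabla\operatorname{Im}w+\operatorname{Re}(f_1+f_2)-K\operatorname{Re}w_\tau.$$

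The semigroup $e^{t(\nabla^2-2)}$ has norm $e^{-2t}$, and its gradient has norm at most $Ct^{-1/2}e^{-2t}$. Using (18), (19) and $K\le\eta$, we get

$$\|\operatorname{Re}w\|\le CK^{3/4}(Z_0+Y+KZ)\,\omega\le CK^{3/4}(Z_0+Y)\,\omega.$$

Altogether, for some $C_1\ge1$,

$$Z\le C_1Z_0+C_1(\eta+Z)Z.$$

Choose $\eta=1/(16C_1^2)$. If $Z_0\le\eta$, then $Z\le1/(4C_1)$ implies $Z\le2C_1Z_0\le1/(8C_1)$. By continuity, this bound persists. Equation (11) is locally well posed in $C^1$, so the bound also gives global existence. ∎

### D. Phase turbulence: proof of Theorem 3

We need a bound on the master for all time. Van Baalen [10] proved a quantitative bound of this kind for even data, with the amplitude nearly slaved to the phase and $c_1^2<1/2$. The following version removes these restrictions at fixed $\ell$.

**Lemma 2.** *For fixed $c_1\ne0$, $\ell$ and $R$, and all small $\delta$, every master in $\mathcal M_R$ satisfies $\|u_x\|\le C\delta^{3/2}$ and $\|r\|\le C\delta^2$ for all $t\ge0$.*

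*Proof.* Set $X=\sqrt\delta\,x$, $T=\delta^2t$ and $V=\delta^{-3/2}u_x$. Define

$$N(T)=\|V_X\|_W+\delta^{-2}\|r\|_W,$$

so that $N(0)\le R$. The norm $\|\cdot\|_W$ is submultiplicative and dominates the supremum norm. Since $V$ has zero mean, $\|V\|_W\le C\|V_X\|_W$. From (3),

$$V(T)=E(T)V(0)+\int_0^TE(T-S)\,\partial_X\left[\alpha_1V^2-\alpha_2\delta^{-3}g(r)\right](S)\,dS,\tag{20}$$

where $E(T)$ has symbol $E(T,k)=\exp[TM(\delta k^2)/\delta^2]$.

*Step 1: the linear limit.* Apply Lemma 1 to Fourier modes, with $\tau=0$, $\xi=1/2$ and $K=2\sigma$. On bounded time intervals, uniformly in $\delta$,

$$|E(T,k)|\le C,\qquad|k||E(T,k)|\le CT^{-1/2},\qquad k^2|E(T,k)|\le C/T.\tag{21}$$

The last bound follows from the second by the semigroup property.

For fixed $k$, Eq. (4) gives $\lambda_+(\delta k^2)/\delta^2\to k^2-\nu k^4$, while $\lambda_-\to-2$. Hence, for $T>0$,

$$E(T,k)\to E_0(T,k)=e^{(k^2-\nu k^4)T}\,\Pi,\qquad\Pi u=i\big(\operatorname{Im}u+\operatorname{Re}u/c_1\big).$$

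Here $\Pi$ is the limiting spectral projection of $M(0)$ onto its kernel. By (21), the quantity

$$e_\delta(T)=\sup_k(1+|k|)\,|E(T,k)-E_0(T,k)|$$

is $O(T^{-1/2})$, and it tends to zero uniformly on compact subsets of $(0,\infty)$.

*Step 2: the limiting equation.* Replace $E$ by $E_0$ in (20) and omit $g$. The solution is $iv$, where $v$ is real, has zero mean, starts from $iv(0)=\Pi V(0)$, and solves the KS equation

$$v_T=-v_{XX}-\nu v_{XXXX}-(c_1+c_1^{-1})(v^2)_X.$$

For any fixed period, the zero-mean solutions of this equation have a ball in $L^2$ that absorbs every bounded set [15]. Parabolic smoothing gives the same in $H^2$, and hence in the norm $\|v_X\|_W$. Call the radius in that norm $R_*$.

Enlarge $R$ so that $R\ge(1+|\alpha_1|)(R_*+2)$. For all our initial data, $\|v_X\|_W$ is then bounded uniformly in time. There is also a common $T_*\ge2$ such that $\|v_X\|_W\le R_*$ for $T\ge T_*-1$.

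*Step 3: comparison on $[0,T_*]$.* Suppose $N\le R_2$, with $R_2$ to be chosen. Since $\|r_{XX}\|_W\le R_2\delta$, the Cauchy-Schwarz inequality gives

$$\|r_X\|_W^2\le\|r\|_W\|r_{XX}\|_W=O(\delta^3).$$

Therefore

$$\delta^{-3}\|\partial_Xg(r)\|_W\le C\delta^{-3}\|r\|_W\|r_X\|_W=O(\delta^{1/2}).$$

Let $y=\|(V-iv)_X\|_W$. Subtracting the two integral equations and using (21),

$$y(T)\le C_0R\min\{1,e_\delta(T)\}+C\int_0^T\frac{y(S)\,dS}{\sqrt{T-S}}+C\int_0^{T_*}e_\delta(S)\,dS+C\delta^{1/2},$$

where $C_0$ does not depend on $R_2$. The last two terms tend to zero. So does the convolution of $\min\{1,e_\delta\}$ with $T^{-1/2}$, uniformly on $[0,T_*]$. The singular Gronwall inequality [16, Lemma 7.1.1] now gives

$$y(T)\le C_0R\min\{1,e_\delta(T)\}+o(1),\tag{22}$$

uniformly in $T$ and in the initial data. For small $\delta$, it follows that $\|V_X\|_W\le R_1$, with $R_1$ independent of $R_2$.

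The real part of (3) reads $\delta^2r_T=-2r+\delta^2\operatorname{Re}(\alpha_1V_X)+O(\delta^3)$. Hence

$$\frac{\|r(T)\|_W}{\delta^2}\le Re^{-2T/\delta^2}+\frac{|\alpha_1|}{\delta^2}\int_0^Te^{-2(T-S)/\delta^2}\|V_X(S)\|_W\,dS+O(\delta).\tag{23}$$

Choose $R_2=R+(1+|\alpha_1|)R_1+2$. For small $\delta$, these bounds give $N<R_2$. Local well-posedness and continuity then extend the solution, with this bound, to all of $[0,T_*]$.

*Step 4: iteration.* By (22), $\|V_X\|_W\le R_*+1$ on $[T_*-1,T_*]$. Then (23) gives

$$N(T_*)\le(1+|\alpha_1|/2)(R_*+1)+o(1)\le R.$$

We can restart at $T_*$ with the same constants. Thus $N\le R_2$ for all time. ∎

We now complete the proof of Theorem 3. Lemma 2 gives $\mu\le C\delta^{3/2}$, and (5) gives $\sigma\le C\delta^2$. Take $\xi=1/2$ and $K=\delta^2/(2c)$, with $c$ so small that

$$K\ge2\sigma,\qquad K^{3/4}\ge4\mu/\eta.$$

For small $\delta$ we also have $K\le\eta$. Theorem 2 then applies with $\psi=0$ to every $\tau\le c\delta^{-2}$. This proves the lower bound in (9).

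Suppose the slave history is another member of $\mathcal M_R$, with initial mean phase within $\eta/4$ of the master's. On $[-\tau,0]$,

$$K^{-3/4}\big(\|\nabla w\|+\|\operatorname{Re}w\|\big)\le2\mu K^{-3/4}\le\eta/2.$$

Each initial phase deviates from its mean by at most $L\mu=O(\delta)$. By (17), each solution changes by $O(\delta^{1/2})$ during one delay. Hence $\|w\|\le\eta/4+o(1)$, and $Z_0\le\eta$ as required.

The upper bound is Theorem 1, since $\mathcal M_R$ contains the uniform oscillation. Finally, unstable modes satisfy $k^2<1/\nu$, so there are finitely many of them. The limit $\lambda_+/\delta^2\to k^2-\nu k^4$ therefore gives the asymptotic form of $\sigma_L$. ∎

### E. Arbitrary regimes: proof of Theorem 4

We use the standard device of writing the delayed difference as an integral of the derivative [17]. With $\hat A=A(t+\tau)$ and $H=|B|^2B-|\hat A|^2\hat A$,

$$\dot\Delta=\Delta+\alpha_1\nabla^2\Delta-\alpha_2H-K\Delta_\tau.$$

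For large $t$, expanding the cubic gives $\big|H-|\Delta|^2\Delta\big|\le3R|\Delta|^2+3R^2|\Delta|$. Young's inequality then yields

$$\operatorname{Re}(\alpha_2H\Delta^*)\ge\tfrac12|\Delta|^4-8|\alpha_2|^2R^2|\Delta|^2,\qquad|H|\le\tfrac52|\Delta|^3+\tfrac92R^2|\Delta|.$$

Set $a=\max(|\alpha_1|,|\alpha_2|)$ and

$$Q=\|\nabla\Delta\|_{L^2}^2+\tfrac12\|\Delta\|_{L^4}^4+\tfrac K2\|\Delta\|_{L^2}^2.$$

The condition on $K$ gives

$$\frac12\frac d{dt}\|\Delta\|_{L^2}^2\le-Q(t)+K\int_{t-\tau}^t\big|\langle\dot\Delta(t'),\Delta(t)\rangle\big|\,dt'.$$

Insert the equation for $\dot\Delta(t')$ and integrate the Laplacian by parts. Hölder's and Young's inequalities bound the integrand by

$$a\left[4Q(t')+2Q(t)+Q(t'-\tau)\right].$$

Multiply by $e^{Kt/16}$ and integrate from a large fixed time $t_0$:

$$\tfrac12e^{Kt/16}\|\Delta(t)\|_{L^2}^2\le C+\left(\tfrac1{16}-1+7aK\tau\,e^{K\tau/8}\right)\int_{t_0}^te^{Kt'/16}Q(t')\,dt'.$$

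The bracket is at most $-\tfrac{15}{16}+\tfrac78e^{1/64}<0$, which proves the decay.

For $A\equiv0$, the homogeneous mode has characteristic equation $\lambda=1-\kappa e^{-\lambda\tau}$. One root is $\lambda=1+W_0(-\kappa\tau e^{-\tau})/\tau$, where $W_0$ is the principal Lambert function. Since $\operatorname{Re}W_0\ge-1$ [18], this root has $\operatorname{Re}\lambda\ge0$ whenever $\tau\ge1$. ∎

## V. Conclusions

A single slave with the original Voss coupling can anticipate CGL phase turbulence by a time of order $\delta^{-2}$, and no complex gain improves this order. The prescription is a weak gain $K\propto\delta^2$ with phase $\theta=-c_2\tau$. The short times found in [7] are therefore not a general limit of the scheme.

The time $\delta^{-2}$ is the KS time scale, on which the amplitude fluctuations also evolve. This is consistent with the link to the autocorrelation time proposed in [7], although we have not proved decay of correlations.

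The upper bound in (9) concerns stability on the whole family, and an individual trajectory might allow more. The constant in the lower bound is not optimized and may depend on $\ell$. On infinite domains and in higher dimensions, Theorem 2 applies to masters that remain weakly modulated, a property we have proved only in the setting of Lemma 2. In defect turbulence, Theorem 4 establishes global anticipation, but its sufficient delays are far shorter than those seen in simulations.
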